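\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\nth}{\|\theta\|}

\title[Phaseless Reconstruction at Minimal Redundancy]{Phaseless Reconstruction at Minimal Redundancy: The Balan--Wang Conjecture and Points on Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Balan and Wang conjectured that recovering a vector in $\R^n$ from the magnitudes of $2n-1$ frame coefficients is exponentially unstable for every frame. We do not settle this conjecture. We prove that it implies a strong statement in Diophantine geometry. From the curves $(x^d-2)(y^d-2)=3$ we construct frames whose exponential rate of instability tends to zero with $1/d$, apart from one factor that counts subset sums in the Jacobian. Consequently, if the conjecture holds and $d$ is large, then the curve has only $O(\log|\Delta_K|\log\log|\Delta_K|)$ unimodular points of bounded height over a CM field $K$ of discriminant $\Delta_K$. The Mordell--Lang estimates give $|\Delta_K|^{O(1)}$.
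\end{abstract}

\maketitle

{\bf AMS Subject Classification Numbers}: 42C15, 15A12, 14G40, 11G30

{\bf Key words:} Frame, phase retrieval, Lipschitz bound, theta function, rational points

\section{Introduction}

This paper studies how stable reconstruction from magnitudes of frame coefficients can be when the frame is as small as injectivity allows.

A generic frame of $2n-1$ vectors determines every $x\in\R^n$ up to sign, and no smaller frame does \cite{BCE06}. Injectivity implies a Lipschitz bound for the inverse map, both in the real case \cite{BW15} and in the complex case \cite{Bal13}. These results say nothing about how the bound depends on $n$. Balan and Wang \cite{BW15} conjectured that with $2n-1$ real vectors it always deteriorates exponentially; see also \cite[Conjecture 20]{RS26}.

For Gaussian frames the conjecture was proved by Shmalo \cite{Sh26} and by H\"aggblom \cite{Hag26}, with rate $4^{-n+o(n)}$. Other random ensembles are treated in \cite{WHY26}. The statement for all frames is open, and it remains open after this paper.

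Our result exhibits a difficulty that does not arise for random frames. Any proof of the conjecture, with any base $\beta<1$, also proves that points of bounded height on certain explicit curves have exponentially many subset sums in the Jacobian (Theorem \ref{t:sums}). It therefore gives a bound on the number of such points in a number field that is nearly linear in the logarithm of the discriminant (Theorem \ref{t:count}). The Mordell--Lang estimates \cite{Rem00,DGH21} give bounds that are exponential in that logarithm. In the other direction, a slightly superlinear supply of points would disprove the conjecture.

The frames are weighted real versions of Goppa's codes \cite{Gop81}. It is well known in coding theory that such a code has full spark exactly when certain divisor classes avoid the theta divisor \cite{Mun92,HM26}. Evaluation on circles, the genus zero case, was used for phase retrieval in \cite{BH15}. The formula for the minors comes from the work of Faltings \cite{Fal84}. What we add is a family of real curves on which the total interaction of the sample points is arbitrarily small, together with its consequences for stability.

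Section \ref{s2} fixes notation and lists the results we quote. Section \ref{s3} constructs the frames and proves the main inequality. Section \ref{s4} shows that its arithmetic factor disappears if a bounded number of vectors is added. Section \ref{s5} derives the Diophantine consequences, and Section \ref{s6} concludes.

\section{Background}\label{s2}

\subsection{Problem Definition and Notations}

Identify a frame $\{f_1,\dots,f_m\}\subset\R^n$ with the $m\times n$ matrix $A$ whose rows are the $f_k$. Let $A_S$ be the submatrix with rows in $S$. The frame is {\em Parseval} if $A^TA=I$, in which case $\|f_k\|\le1$. It has {\em full spark} if every $n$ of its vectors are independent. For $m=2n-1$ put
\[
\omega(A)=\min_{|S|=n}\sigma_n(A_S),
\]
where $\sigma_n$ is the $n$-th largest singular value.

\begin{conj}[\cite{BW15}]\label{conj}
There are $C_0>0$ and $0<\beta<1$ such that every full spark frame of $2n-1$ vectors in $\R^n$, $n\ge2$, satisfies $\omega(A)\le C_0\beta^n\max_k\|f_k\|$.
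\end{conj}

Fix $d\ge3$. Let $X=X_d$ be the closure in $\PP^1\times\PP^1$ of the curve
\[
(x^d-2)(y^d-2)=3 .
\]
It is smooth, of genus $g=(d-1)^2$. The group $\Gamma$ of pairs of $d$-th roots of unity acts on $X$ coordinatewise, and the quotient map is $w=x^d:X\to\PP^1$. Since
\[
y^d=\frac{2w-1}{w-2},
\]
this map is branched only over $0,\frac12,2,\infty$. A small loop around $w=0$ multiplies $x$ by $e^{2\pi i/d}$ and fixes $y$. A small loop around $w=\frac12$ does the same with $x$ and $y$ exchanged.

The map $(x,y)\mapsto(1/\bar x,1/\bar y)$ is an antiholomorphic involution of $X$. We call its fixed points {\em real}. They form the set $X_\R=w^{-1}(\T)$, where $\T$ is the unit circle, and $\Gamma$ acts freely on $X_\R$.

For a finite set $W\subset\T$ define
\[
E(W)=\max_{u\in W}\frac1{|W|}\sum_{u'\in W\setminus\{u\}}\log\frac2{|u-u'|}.
\]
All terms in this sum are nonnegative. We identify a finite subset of $X$ with the divisor that is the sum of its points. For a finite set $\Ac\subset X$, let $\Sigma(\Ac)$ be the set of linear equivalence classes of its subsets. These are the {\em subset sums} of $\Ac$.

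The letter $C$ denotes absolute constants. The positive constants $c_d$ and $C_d$ depend only on $d$. All of them may change from line to line.

\subsection{Existing Results}

\begin{thm}[\cite{BW15}; see also \cite{Hag26}]\label{t:BW}
The optimal lower Lipschitz bound of $x\mapsto(|\langle x,f_k\rangle|)_k$ on $\R^n/\{\pm1\}$ is
\[
\min_S\big(\sigma_n(A_S)^2+\sigma_n(A_{S^c})^2\big)^{1/2}.
\]
For a full spark frame of $2n-1$ vectors it equals $\omega(A)$.
\end{thm}

We use the following standard facts of Arakelov theory \cite{Ara74,Fal84}. Let $\mu$ be the canonical probability measure on $X$, and $G(P,Q)$ the Arakelov Green function. Let $\nth$ be the norm of the Riemann theta function on $\Pic^{g-1}(X)$. Fix a Riemannian distance on $X$.

\begin{thm}\label{t:Ar}\mbox{}
\begin{enumerate}
\item The function $G$ is symmetric and comparable to the distance. Both $\mu$ and $G$ are invariant under automorphisms of $X$. As distributions, $\frac1{2\pi}\Delta\log G(\cdot,Q)=\delta_Q-\mu$. In a local coordinate $t$, the function $\log G(P,Q)-\log|t(P)-t(Q)|$ is smooth.
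\item The function $\nth$ is continuous and vanishes exactly on the effective classes. For an integer $a\ge1$ and a class $z$ of degree $g-1-a$, there are $b\ge0$ and points $R_1,\dots,R_{a^2g}$ with
\[
\nth(z+aR)=b\prod_{j=1}^{a^2g}G(R,R_j)\qquad(R\in X).
\]
\item Let $L$ be a line bundle of degree $n+g-1$ with $h^0(L)=n$, carrying an admissible metric. Let $s_1,\dots,s_n$ be a basis of its sections. There is $b>0$ such that, for every set $S$ of $n$ distinct points,
\[
\big\|\det(s_i(P))_{i\le n,\,P\in S}\big\|=b\,\nth(L-S)\prod_{\{P,Q\}\subset S}G(P,Q).
\]
\end{enumerate}
\end{thm}

The product formula in (2) is the Poincar\'e--Lelong formula, since $R\mapsto z+aR$ pulls the curvature form of $\nth$ back to $a^2g\mu$. In (3), the two sides have the same zeros and the same curvature in each variable.

Finally, we need a weak form of Masser's counting theorem.

\begin{thm}[\cite{Mas84}]\label{t:Mas}
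Let $J$ be an abelian variety over a number field $k$. Let $\hat h$ be the N\'eron--Tate height of a symmetric ample divisor. There is $\kappa\ge1$ such that, for every number field $K'\supset k$ of degree $D$ over $\Q$, at most $\kappa D^\kappa$ points of $J(K')$ satisfy $\hat h\le(\kappa D^\kappa)^{-1}$.
\end{thm}

\section{New Analysis Results}\label{s3}

The main inequality is the following.

\begin{thm}\label{t:main}
Let $W\subset\T$ be finite and nonempty. Put $\Pc=w^{-1}(W)$, $N=|\Pc|=d^2|W|$ and $n=\lfloor(N+1)/2\rfloor$. There is a full spark Parseval frame $A$ of $2n-1$ vectors in $\R^n$ with
\begin{equation}\label{e:main}
\omega(A)\ \ge\ \frac{c_d}{n\,|\Sigma(\Pc)|^{g^3}}\,
\exp\left(-Cn\Big(\frac{\sqrt{\log d}}{d}+\frac{E(W)}{d^2}\Big)\right).
\end{equation}
\end{thm}

The proof is in subsection \ref{ss:proof}.

\begin{remark}
The constant in the exponent is absolute. For bounded $E(W)$, the exponential factor therefore exceeds $e^{-\varepsilon n}$ as soon as $d\ge d(\varepsilon)$. The remaining cost is a power of the number of distinct classes of subsets. This number can be smaller than the number of subsets.
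\end{remark}

\subsection{Analysis of the Green function}

Rescaling the frame vectors changes $\log G(P,Q)$, in the formula for the minors, by a term of the form $\varphi(P)+\varphi(Q)$. We show that after a suitable rescaling a point interacts with a whole fibre of $d^2$ points with total strength $o(d^2)$.

\begin{lemma}\label{l:green}
There is a continuous function $\varphi:\T\to\R$ such that the kernel
\[
k(P,Q)=\log G(P,Q)-\varphi(w(P))-\varphi(w(Q))
\]
satisfies
\begin{equation}\label{e:green}
\sum_{\gamma\in\Gamma}|k(\gamma P,Q)|\le\log\frac2{|w(P)-w(Q)|}+Cd\sqrt{\log d}
\end{equation}
for all $P,Q\in X_\R$ with $w(P)\ne w(Q)$. Moreover $|k(\gamma P,P)|\le C_d$ for $P\in X_\R$ and $\gamma\ne1$.
\end{lemma}

{\bf Proof}

{\em Step 1: the choice of $\varphi$.} The sum $\sum_\gamma\log G(\gamma P,Q)$ depends only on $u=w(P)$ and $u'=w(Q)$. Write it as $\log|u-u'|+V(u,u')$. The function $V$ is symmetric and continuous on $\T\times\T$.

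For $u',u''\in\T$, Theorem \ref{t:Ar}(1) shows that $V(\cdot,u')-V(\cdot,u'')$ extends to a harmonic function on $\PP^1$. It is therefore constant. Put $\varphi(u)=d^{-2}\big(V(u,1)-\frac12V(1,1)\big)$. Then $V(u,u')=d^2(\varphi(u)+\varphi(u'))$ on $\T\times\T$, so
\begin{equation}\label{e:triv}
\sum_\gamma k(\gamma P,Q)=\log|w(P)-w(Q)|.
\end{equation}
The bound on $k(\gamma P,P)$ follows from compactness, because $\Gamma$ acts freely on $X_\R$.

{\em Step 2: removing the singularity.} Fix $Q\in X_\R$ and let $u_0=w(Q)$. The disc $|w-u_0|<\frac12$ contains no branch point. Its preimage thus consists of $d^2$ disjoint discs. Let $B$ be the one that contains $Q$.

Fix a smooth function $\rho$ with $0\le\rho\le1$, equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac13,\infty)$. Define $s=\rho(|w-u_0|)\log|w-u_0|$ on $B$, and $s=0$ elsewhere. For a character $\chi$ of $\Gamma$ and $P\in X_\R$ put
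\[
v_\chi(P)=\sum_\gamma\chi(\gamma)\big(k(\gamma P,Q)-s(\gamma P)\big).
\]
By (\ref{e:triv}) we have $|v_1|\le\log4$.

Now let $\chi(\zeta_1,\zeta_2)=\zeta_1^{j_1}\zeta_2^{j_2}$ be nontrivial, with $|j_1|,|j_2|\le d/2$. Put $\eta=\max(|j_1|,|j_2|)/d$. We claim that
\begin{equation}\label{e:claim}
|v_\chi|\le C/\eta\quad\text{on }X_\R .
\end{equation}

The terms containing $\varphi$ cancel in $v=v_\chi$. Replacing $k$ by $\log G$ therefore extends $v$ to a smooth function on all of $X$, with $v(\gamma P)=\overline{\chi(\gamma)}v(P)$. Since $\mu$ is invariant, it cancels in $\Delta v$. Hence $\Delta v$, computed in the coordinate $w$, is bounded by an absolute constant and supported over the annulus $\frac14\le|w-u_0|\le\frac13$.

The functions $|v|$ and $|\nabla v|$ descend to the $w$-plane. Let
\[
\mathcal D=\int_\C|\nabla v|^2,\qquad \mathcal N^2=\int_{|w|<2}|v|^2 .
\]
The first integral is finite by conformal invariance. Integration by parts on $X$ gives
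\begin{equation}\label{e:ibp}
\mathcal D\le C\mathcal N .
\end{equation}

{\em Step 3: proof of the claim.} Suppose $\eta=|j_1|/d$. Use polar coordinates $(r,t)$ about $w=0$, with $r<\frac12$. If instead $\eta=|j_2|/d$, the same argument applies about $w=\frac12$.

Along a circle, a branch of $v$ is multiplied by $e^{-2\pi ij_1/d}$ after one turn. Its frequencies thus lie in $\mathbb Z-j_1/d$. In the norm of $L^2([0,2\pi],dt)$ this gives $\|\partial_tv\|\ge\eta\|v\|$. Consequently
\[
\frac{d}{dr}\|v\|^2\le\frac2\eta\|\partial_tv\|\,\|\partial_rv\|
\le\frac r\eta\Big(\|\partial_rv\|^2+\frac{\|\partial_tv\|^2}{r^2}\Big).
\]
The function $v$ vanishes over $w=0$, because $\chi$ is nontrivial on the stabilizer of each point there. Integrating from $r=0$ gives $\|v\|^2\le\mathcal D/\eta$ on every such circle. So the integral of $|v|^2$ over the disc $r<\frac14$ is at most $\mathcal D/\eta$.

Apply the Poincar\'e inequality on the disc $|w|<2$ to the function $|v|$, whose gradient is bounded by $|\nabla v|$. We obtain $\mathcal N^2\le C\mathcal D/\eta$. Together with (\ref{e:ibp}) this gives $\mathcal N\le C/\eta$.

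A disc of radius $\frac13$ centered on $\T$ contains no branch point. The interior estimate for Poisson's equation on such a disc bounds $|v|$ at its center by $C(\mathcal N+1)$. This proves (\ref{e:claim}).

{\em Step 4: summation.} At most $8l$ characters have $\max(|j_1|,|j_2|)=l$. By the Cauchy--Schwarz inequality and Parseval's identity on $\Gamma$,
\[
\sum_\gamma|k(\gamma P,Q)-s(\gamma P)|
\le\Big(\sum_\chi|v_\chi(P)|^2\Big)^{1/2}
\le C\Big(1+\sum_{1\le l\le d/2}l\,\frac{d^2}{l^2}\Big)^{1/2}
\le Cd\sqrt{\log d}.
\]
At most one of the numbers $s(\gamma P)$ is nonzero. Its modulus is at most $\log(2/|w(P)-u_0|)$. This proves (\ref{e:green}). \hfill$\Box$

\subsection{Analysis of the theta function}

\begin{lemma}\label{l:theta}
For every finite nonempty set $Z\subset\Pic^{-1}(X)$ there is $R\in X_\R$ such that
\[
\nth(z+gR)\ge c_d|Z|^{-g^3}\qquad\text{for all }z\in Z .
\]
\end{lemma}

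{\bf Proof}

Fix a class $z$ of degree $-1$, and let $K_X$ be the canonical class. The class $K_X-z$ has degree $2g-1$, so its space of sections has dimension $g$. By Riemann--Roch, $z+gR$ is effective exactly when $K_X-z-gR$ is effective. This happens exactly when the Wronskian of those $g$ sections vanishes at $R$. The Wronskian is not identically zero, so neither is $R\mapsto\nth(z+gR)$.

The function $z\mapsto\max_{R\in X}\nth(z+gR)$ is thus positive and continuous on the compact space $\Pic^{-1}(X)$. It is therefore at least $c_d$. Since $G$ is bounded, the constant $b$ in Theorem \ref{t:Ar}(2), with $a=g$, is also at least $c_d$.

As $z$ ranges over $Z$, that formula involves at most $g^3|Z|$ points $R_j$. The set $X_\R$ contains a smooth arc, so it has a point $R$ at distance at least $c_d/|Z|$ from all of them. Each of the $g^3$ factors $G(R,R_j)$ is then at least $c_d/|Z|$. \hfill$\Box$

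\subsection{Proof of Theorem \ref{t:main}}\label{ss:proof}

Let $W$, $\Pc$ and $N$ be as in the theorem. Summing Lemma \ref{l:green} over the fibres gives
\begin{equation}\label{e:Lambda}
\Lambda:=\max_{P\in\Pc}\sum_{Q\in\Pc\setminus\{P\}}|k(P,Q)|
\le N\Big(\frac{E(W)}{d^2}+\frac{C\sqrt{\log d}}d\Big)+C_d .
\end{equation}

\begin{lemma}\label{l:frame}
Let $n\ge1$ and $\Qc\subset\Pc$. Let $L$ be a divisor of degree $n+g-1$ supported on $X_\R$. Suppose that $\nth(L-S)>0$ for some $n$-element subset $S$ of $\Qc$. Then there is a Parseval frame $A$ in $\R^n$, indexed by $\Qc$, such that
\[
\sigma_n(A_S)\ge c_d\,N^{-1}e^{-2\Lambda}\,\nth(L-S)
\]
for every $n$-element subset $S$ of $\Qc$.
\end{lemma}

{\bf Proof}

The hypothesis gives $h^0(L-S)=h^1(L-S)=0$ for one $S$. Hence $h^1(L)=0$ and $h^0(L)=n$.

The involution of $X$ lifts to the line bundle of $L$, so there is a basis $s_1,\dots,s_n$ of invariant sections. At each $P\in X_\R$ their values lie in a real line of the fibre. Let $e_P$ be a unit vector in that line, for an admissible metric. Define a real matrix by
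\[
M_{P,i}=e^{-(n-1)\varphi(w(P))}\,s_i(P)/e_P\qquad(P\in\Qc,\ 1\le i\le n).
\]
Each point of an $n$-element set $S$ lies in $n-1$ pairs. Theorem \ref{t:Ar}(3) therefore gives
\begin{equation}\label{e:det}
|\det M_S|=b\,\nth(L-S)\exp\Big(\sum_{\{P,Q\}\subset S}k(P,Q)\Big).
\end{equation}
In particular $M$ has rank $n$. Let $A=M(M^TM)^{-1/2}$, which is a Parseval frame.

Take $S$ with $\nth(L-S)>0$; for other $S$ there is nothing to prove. By Cramer's rule, each entry of $MM_S^{-1}$ is $0$, $1$, or $\pm\det M_{S'}/\det M_S$, where $S'$ is obtained from $S$ by exchanging one point. Such an exchange changes the sum in (\ref{e:det}) by at most $2\Lambda$. Since $\nth$ is bounded, every entry has modulus at most $C_de^{2\Lambda}/\nth(L-S)$.

The matrix $A$ is an isometry and $AA_S^{-1}=MM_S^{-1}$. Hence
\[
\|A_S^{-1}\|=\|MM_S^{-1}\|\le\frac{C_dNe^{2\Lambda}}{\nth(L-S)} .
\]
This is the assertion. \hfill$\Box$

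\medskip
{\bf Proof of Theorem \ref{t:main}}

Here $N$ is $2n-1$ or $2n$. Choose $\Qc\subset\Pc$ with $2n-1$ points, and a point $P_1\in X_\R$. Let $Z$ be the set of classes of $(n-1)P_1-S$, where $S$ ranges over the $n$-element subsets of $\Qc$. These classes have degree $-1$, and $|Z|\le|\Sigma(\Pc)|$.

Take $R$ from Lemma \ref{l:theta} and put $L=(n-1)P_1+gR$. Then
\[
\nth(L-S)\ge c_d|\Sigma(\Pc)|^{-g^3}
\]
for all these $S$. Lemma \ref{l:frame} and (\ref{e:Lambda}) give (\ref{e:main}). In particular the frame has full spark. \hfill$\Box$

\section{Lipschitz Bounds with $2g$ Additional Vectors}\label{s4}

The factor $|\Sigma(\Pc)|^{-g^3}$ is needed only to reach exactly $2n-1$ vectors. With a number of extra vectors that does not depend on $n$, no arithmetic information is required. The next statement is included to make this point. Its rate is weaker than what random frames achieve with the same number of vectors.

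\begin{thm}\label{t:slack}
Let $W$ be the set of $l$-th roots of unity, with $l\ge5$. Put $N=d^2l$ and $n=\lfloor(N+1)/2\rfloor-g$. Take any $2n-1+2g$ points of $w^{-1}(W)$, and let $L=(n+g-1)P_1$ with $P_1\in X_\R$. The Parseval frame of Lemma \ref{l:frame} then has lower Lipschitz bound at least
\[
c_d\,N^{-g^2-1}\exp\big(-CN\sqrt{\log d}/d\big).
\]
\end{thm}

{\bf Proof}

Let $T$ be any $n+g$ of the chosen points. Note that $|T|>2g$. By Jacobi inversion there are $R_1,\dots,R_g\in X$ at which $\nth(L-T+\sum R_i)$ equals $\max\nth$.

We replace the $R_i$ one at a time by distinct points of $T$. As a function of $R_i$ alone, this quantity is a constant times a product of $g$ Green functions, by Theorem \ref{t:Ar}(2) with $a=1$. The points of $T$ are $c_d/N$-separated. So some unused point of $T$ lies at distance at least $c_d/N$ from all $g$ zeros. Moving $R_i$ there multiplies the quantity by at least $c_dN^{-g}$.

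At the end, the set $S=T\setminus\{R_1,\dots,R_g\}$ has $n$ points and satisfies $\nth(L-S)\ge c_dN^{-g^2}$. Also $E(W)\le\log2$, because the product of $|1-u|$ over $u\in W\setminus\{1\}$ equals $l$. Lemma \ref{l:frame} and (\ref{e:Lambda}) give the stated bound for $\sigma_n(A_T)\ge\sigma_n(A_S)$.

One part of every partition of the frame has at least $n+g$ elements. Theorem \ref{t:BW} completes the proof. \hfill$\Box$

\section{Arithmetic Consequences of the Conjecture}\label{s5}

Call an algebraic point $P=(x,y)$ of $X_d$ {\em unimodular} if every Galois conjugate of $x$ lies on $\T$. Its height $h(P)$ is the absolute logarithmic Weil height of $x$. There are infinitely many unimodular points of bounded height, since $x$ may be any root of unity. Over a CM field, a point is unimodular as soon as $|x|=1$ in one embedding. The facts about heights and descent used below can be found in \cite{HS00}.

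\subsection{Subset sums}

\begin{thm}\label{t:sums}
Assume Conjecture \ref{conj}, and let $H\ge0$. For every $d\ge d_0(\beta,H)$ there is $c>0$ with the following property. Every finite set $\Ac$ of unimodular points of $X_d$ of height at most $H$ satisfies
\[
|\Sigma(\Ac)|\ge c\,e^{c|\Ac|}.
\]
\end{thm}

{\bf Proof}

We may assume that $\Ac$ is nonempty. Choose $\Ac_1\subset\Ac$ on which $w$ is injective, with $l=|\Ac_1|\ge|\Ac|/d^2$. Let $K$ be a number field containing the coordinates of these points.

For distinct $u,u'\in w(\Ac_1)$, the product formula gives
\[
\frac1{[K:\Q]}\sum_{\tau:K\to\C}\log\frac2{|\tau u-\tau u'|}
\le\log2+h(u-u')\le 2dH+2\log2=:e_0 .
\]
So for some embedding $\tau$, the sum of $\log(2/|\tau u-\tau u'|)$ over all ordered pairs is at most $l^2e_0$. All terms are nonnegative. Hence for at least $l/2$ values of $u$ the sum over $u'$ is at most $2le_0$. Let $W\subset\T$ be the image under $\tau$ of these values. Then $|W|\ge l/2$ and $E(W)\le4e_0$.

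Every subset of $\Pc=w^{-1}(W)$ is a disjoint union of $d^2$ sets $\gamma\tau(S_\gamma)$ with $S_\gamma\subset\Ac_1$. The maps $\gamma$ preserve linear equivalence. So does $\tau$, because $X_d$ is defined over $\Q$. Therefore $|\Sigma(\Pc)|\le|\Sigma(\Ac)|^{d^2}$.

Theorem \ref{t:main} now gives a full spark Parseval frame of $2n-1$ vectors, with $n\ge|\Ac|/4$ and
\begin{equation}\label{e:key}
\omega(A)\ge\frac{c_d}{n\,|\Sigma(\Ac)|^{d^2g^3}}\exp\Big(-Cn\,\frac{\sqrt{\log d}+H}{d}\Big).
\end{equation}
Choose $d_0$ so that the exponential factor is at least $\beta^{n/2}$ for all $d\ge d_0$. The conjecture gives $\omega(A)\le C_0\beta^n$. Thus
\[
|\Sigma(\Ac)|^{d^2g^3}\ge\frac{c_d}{C_0\,n}\,\beta^{-n/2},
\]
and the theorem follows. \hfill$\Box$

\subsection{Counting points}

For a CM field $K$ with discriminant $\Delta_K$, put $\lambda_K=\log|\Delta_K|$. Let $N_d(K,H)$ be the number of points $(x,y)\in X_d(K)$ with $|x|=1$ and $h(x)\le H$.

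\begin{thm}\label{t:count}
Assume Conjecture \ref{conj}, and let $H\ge0$. For every $d\ge d_0(\beta,H)$ there is a constant $B$ such that every CM field $K$ satisfies
\[
N_d(K,H)\le B\,\lambda_K\log(2\lambda_K).
\]
\end{thm}

{\bf Proof}

Implied constants in this proof do not depend on $K$. Let $J$ be the Jacobian of $X_d$. Fix a number field $k$ over which $X_d$ has a point $O$ and $J[2]$ is rational. Put $K'=Kk$ and $D=[K':\Q]$. Minkowski's bound gives $D\ll\lambda_K$. The standard bound for the discriminant of a compositum gives $\log|\Delta_{K'}|\ll\lambda_K$.

We first bound the rank $r$ of $J(K')$. Let $\mathcal S$ be the set of primes of $K'$ that lie above $2$ or above a prime of bad reduction of $J/k$. Then $|\mathcal S|\ll D$. By $2$-descent,
\[
r\le2g\big(|\mathcal S|+D+\log_2|\mathrm{Cl}(K')|\big).
\]
Every ideal class contains an ideal of norm at most $|\Delta_{K'}|^{1/2}$. There are at most $|\Delta_{K'}|\,\zeta(2)^D$ such ideals. Hence $r\ll\lambda_K$.

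Let $\Ac$ be the set being counted, and $N=|\Ac|$. We may assume $N\ge1$. The function $x$ is a finite map from $X_d$ to $\PP^1$, so $\hat h(P-O)\ll1$ for $P\in\Ac$. Every sum $\sum_{P\in S}(P-O)$ with $S\subset\Ac$ therefore has $\hat h^{1/2}\ll N$.

Put $\delta=(\kappa D^\kappa)^{-1}$, with $\kappa$ from Theorem \ref{t:Mas}. Choose a maximal subset of these sums that is $\sqrt\delta$-separated for the Euclidean norm $\hat h^{1/2}$ on $J(K')\otimes\R$. By comparison of volumes it has at most $(1+O(N/\sqrt\delta))^r$ elements. Every sum lies within $\sqrt\delta$ of one of them. By Theorem \ref{t:Mas}, each of them accounts for at most $\kappa D^\kappa$ sums.

The class of $S$ is determined by its sum and by $|S|$. Consequently
\[
|\Sigma(\Ac)|\le(N+1)\,\kappa D^\kappa\big(1+O(N/\sqrt\delta)\big)^r,
\]
and $\log|\Sigma(\Ac)|\ll\lambda_K\log(2N\lambda_K)$. By Theorem \ref{t:sums}, $N\ll\lambda_K\log(2N\lambda_K)$. This implies the stated bound. \hfill$\Box$

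\begin{corollary}\label{cor}
Suppose that for some $H$ and infinitely many $d$, the ratio
\[
\frac{N_d(K,H)}{\lambda_K\log(2\lambda_K)}
\]
is unbounded as $K$ ranges over CM fields. Then for every $\varepsilon>0$ there are infinitely many $n$ for which some Parseval frame of $2n-1$ vectors in $\R^n$ has lower Lipschitz bound at least $e^{-\varepsilon n}$.
\end{corollary}

{\bf Proof}

Fix one of these $d$, so large that the exponential factor in (\ref{e:key}) is at least $e^{-\varepsilon n/2}$. Take a sequence of fields along which the ratio tends to infinity. The estimate $\log|\Sigma(\Ac)|\ll\lambda_K\log(2N\lambda_K)$ was proved without using the conjecture. Along the sequence it gives $\log|\Sigma(\Ac)|=o(|\Ac|)$. Now apply (\ref{e:key}), which is also unconditional, and Theorem \ref{t:BW}. \hfill$\Box$

\begin{remark}
Compare these statements with what the Mordell--Lang estimates give. A subgroup of $J$ of rank $r$ contains at most $B_d^{\,1+r}$ points of the curve, with $B_d$ depending only on $d$ \cite{Rem00}; see \cite{DGH21} for uniformity in the curve. This gives only a power of $|\Ac|$ in Theorem \ref{t:sums}, and only $N_d(K,H)\le|\Delta_K|^{O(1)}$ in Theorem \ref{t:count}. Related results on the growth of sumsets are in \cite{HMS26}. We know of no unconditional proof of either conclusion, and of no family of fields satisfying the hypothesis of Corollary \ref{cor}.
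\end{remark}

\section{Conclusions}\label{s6}

Frames of $2n-1$ vectors have been constructed from real points on curves of high genus. Their lower Lipschitz bound is controlled by two factors. The analytic factor can be made larger than $e^{-\varepsilon n}$ for any $\varepsilon>0$. The arithmetic factor counts subset sums in the Jacobian.

The Balan--Wang conjecture is neither proved nor disproved here. What has been proved is that it forces the arithmetic factor to be exponentially small, and hence implies a nearly linear bound for points of bounded height on the curves $X_d$ with $d$ large. A proof of the conjecture for all frames must establish this bound. A failure of the bound for infinitely many $d$ would give subexponentially stable phaseless reconstruction at minimal redundancy.

\end{document}
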